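\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[T1]{fontenc}

\swapnumbers
\theoremstyle{plain}
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Empty}[Theorem]{}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\calL}{\mathscr{L}}
\newcommand{\calB}{\mathscr{B}}
\newcommand{\calP}{\mathscr{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\subset}{\subseteq}

\begin{document}

\title{Dual Banach spaces complemented in $L_1$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

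\begin{abstract}
We study whether the dual of an $\calL_\infty$-space must be isomorphic to
an $L_1$-space. This is the complemented subspace problem for $L_1$,
restricted to dual spaces. For separable $\calL_\infty$-spaces the answer
has been known to be positive since 1973. Under the Continuum Hypothesis, we
construct a complemented subspace of a $C(K)$-space, of density $\aleph_1$,
whose dual is isomorphic to no $L_1$-space, and indeed to no Banach lattice.
Under Martin's Axiom and the negation of the Continuum Hypothesis, we
classify the duals of $\calL_\infty$-spaces of density $\aleph_1$, and they
are all isomorphic to $L_1$-spaces. At the first uncountable density, the
problem is therefore independent of $\mathsf{ZFC}$.
\end{abstract}

\maketitle

\tableofcontents

\section{Foreword}

The dual of a space $C(K)$ is an \textbf{$L$-space}, i.e.\ a Banach lattice
of the form $L_1(\mu)$. Much of this survives when $C(K)$ is replaced by a
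space that resembles it only locally. For an infinite dimensional
$\calL_\infty$-space $X$, the following are known.
\begin{enumerate}
\item[(A)] If $X$ is separable, then $X^*$ is isomorphic either to $\ell_1$
  or to $C[0,1]^*$.
\item[(B)] If $X$ does not contain $\ell_1$, then $X^*$ is isomorphic to
  some $\ell_1(\Gamma)$.
\item[(C)] If $\kappa$ is the density of $X^*$, then $X^*$ contains
  $\ell_1(\kappa)$ and $X^{**}$ is isomorphic to $\ell_\infty(\kappa)$.
\end{enumerate}
Statement (A) is due to Lewis and Stegall \cite{LS} and to Hagler and
Stegall \cite{HS}. Statement (B) comes from the same circle of results, see
also \cite{HAG,STE}, and its proof is recalled in \ref{MA}. Statement (C)
is Haydon's answer \cite{HAY} to a question of Rosenthal, who had obtained
the first results in this direction \cite{ROS.70}.

Here, $X$ is an \textbf{$\calL_\infty$-space} if, for some constant $c$,
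each finite dimensional subspace of $X$ is contained in a subspace that is
$c$-isomorphic to some $\ell_\infty^n$. By Lindenstrauss and Rosenthal
\cite{LR}, this happens exactly when $X^*$ is isomorphic to a complemented
subspace of an $L$-space. Thus, the classical problem whether complemented
subspaces of $L$-spaces are isomorphic to $L$-spaces takes the following
form for dual spaces.
\begin{center}
\textit{Is the dual of every $\calL_\infty$-space isomorphic to an
$L$-space?}
\end{center}
To our knowledge, the nonseparable case has remained open. By (C), a
counterexample cannot be recognized from its bidual. The complemented
subspace of a $C(K)$-space found by Plebanek and Salguero-Alarc\'on
\cite{PS} is not one: it is isomorphic to no Banach lattice \cite{HMST}, but
its dual is some $\ell_1(\Gamma)$. Our main result is the following, see
\ref{main}.

\begin{Theorem*}
Assume the Continuum Hypothesis. There is a complemented subspace $X$ of a
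$C(K)$-space, of density $\aleph_1$, with the following properties.
\begin{enumerate}
\item[(1)] $X^*$ contains an isomorphic copy of $\ell_2(\omega_1)$.
\item[(2)] $X^*$ contains no isomorphic copy of $L_1(\{-1,1\}^{\omega_1})$.
\end{enumerate}
Consequently, $X$ is an $\calL_\infty$-space whose dual is isomorphic to no
$L$-space, and to no Banach lattice.
\end{Theorem*}

Let us describe the construction. Put $G=\{-1,1\}^{\omega_1}$. The noise
semigroup on $G$ multiplies the span of the coordinate functions by a
scalar, while it damps the Walsh functions of high degree. These operators
are the convolutions by a biased coin, whose interest for the structure of
$L_1$ was pointed out by Rosenthal \cite{ROS.76}. They are not projections.
However, one can arrange their resolvents into an infinite idempotent matrix,
\ref{matrix}. This is the familiar way of exhibiting a Besov space as a
retract of a vector valued sequence space, see \cite[Chapter~6]{BL}.

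One may try to let this matrix act on $c_0(C(G))$ and to take its range for
$X$. The trouble is that $G$ carries too many measures. Hypercontractivity
gives us control of those which coincide with Haar measure outside countably
many coordinates, \ref{smoothing}, and of no others. We must therefore
replace $C(G)$ by an algebra on which the other measures see only separable
quotients. Compact spaces with few nonseparable measures were constructed
under the Continuum Hypothesis by Haydon \cite{HAY} and Kunen \cite{KUN}, and
we borrow their idea of discarding the unwanted measures in $\omega_1$ steps.
The additional difficulty is that the noise must keep acting on the
algebra. For this reason we do not cut functions off along closed sets.
We multiply them by weights $e^{-u}$, where $u$ is a series of logarithms of
Walsh sums. Noise rescales such a sum, up to a bounded error, so it moves the
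logarithm by a bounded amount only. As a result, the tails of our weights
almost commute with the noise, \ref{invariance}.

Some additional axiom is needed for an example of this size. In order to
show it, we first extend the theorem of Hagler and Stegall to uncountable
cardinals, in $\mathsf{ZFC}$, see \ref{large}. We write $M(K)=C(K)^*$.

\begin{Theorem*}
Let $\kappa$ be an uncountable cardinal and $X$ an $\calL_\infty$-space of
density $\kappa$ that contains $\ell_1(\kappa)$. Then $X^*$ is isomorphic to
$M(\{-1,1\}^\kappa)$.
\end{Theorem*}

Together with theorems of Fremlin \cite{FRE} and Talagrand \cite{TAL}, this
leads to a classification, see \ref{MA}.

\begin{Theorem*}
Assume Martin's Axiom and $\mathfrak{c}>\aleph_1$. The dual of an
$\calL_\infty$-space of density at most $\aleph_1$ is isomorphic to some
$\ell_1(\Gamma)$, to $M(\{-1,1\}^{\omega})$, or to
$M(\{-1,1\}^{\omega_1})$.
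\end{Theorem*}

In summary, a positive answer to the question cannot be proved in
$\mathsf{ZFC}$, and for spaces of density $\aleph_1$ the question is
undecidable. We do not know whether a counterexample of larger density exists
in $\mathsf{ZFC}$ alone.

\section{$L$-spaces and Cantor groups}

\begin{Empty}[Conventions]
Scalars are real and operators are bounded. An \textbf{embedding} is an
operator that is bounded below. For a Banach space $E$, the spaces $c_0(E)$
and $\ell_1(E)$ consist of sequences indexed by $\N=\{0,1,\ldots\}$, and
$\ell_1(\lambda,E)$ is the $\ell_1$-sum of $\lambda$ copies of $E$.
\end{Empty}

\begin{Empty}[Cantor groups]
For a set $I$, we let $G_I=\{-1,1\}^I$ and we denote its Haar probability
measure by $m_I$. We abbreviate $G=G_{\omega_1}$ and $m=m_{\omega_1}$. The
\textbf{Walsh function} of a finite set $B\subset\omega_1$ is
$w_B(x)=\prod_{\xi\in B}x_\xi$. A measure $\sigma\in M(G)$ is determined by
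its coefficients $\hat\sigma(B)=\int w_B\,d\sigma$.

For $\beta<\omega_1$, we let $C_\beta$ be the separable algebra of those
$f\in C(G)$ that depend only on the coordinates $\xi<\beta$. Each Baire
function on $G$ depends on countably many coordinates. In particular,
$C(G)=\bigcup_\beta C_\beta$. The convolution algebra $M(G)$ acts on the
bounded Baire functions by $(\sigma*f)(x)=\int f(xy)\,d\sigma(y)$.
\end{Empty}

\begin{Empty}[$L$-spaces]
\label{Lspaces}
We use the following standard facts, see \cite{LAC,SCH}.
\begin{enumerate}
\item[(1)] Bands of $L$-spaces and $\ell_1$-sums of $L$-spaces are
  $L$-spaces. The band generated by one element is of the form $L_1(\nu)$
  with $\nu$ finite. Order intervals are weakly compact, and each weakly
  compact set lies in a band generated by one element.
\item[(2)] An operator $J$ between $L$-spaces has a modulus $|J|$, of the
  same norm, and $J=J^+-J^-$ with $J^+\wedge J^-=0$. If the domain is the
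  $L_1$-space of a finite measure, then $|Jf|\leq|J|\ind$ whenever
  $|f|\leq1$. Hence, the range of $J$ lies in the band generated by
  $|J|\ind$.
\item[(3)] Let $\nu$ be a finite measure and $\kappa$ an infinite cardinal.
  By Maharam's Theorem, if $L_1(\nu)$ has density at most $\kappa$, then it
  is isometric to a $1$-complemented subspace of $L_1(m_\kappa)$. If it is
  nonseparable, then it contains a copy of $L_1(m)$. Each nonzero band of
  $L_1(m_\kappa)$ is isometric to $L_1(m_\kappa)$.
\end{enumerate}
\end{Empty}

\begin{Lemma}
\label{countable}
Let $S\colon L_1(m)\to E$ be an operator. If countably many members of $E^*$
separate the points of $E$, then $Sw_C=0$ for all but countably many $C$.
\end{Lemma}

\begin{proof}
For each $e^*\in E^*$, the function $S^*e^*$ belongs to $L_2(m)$. It
therefore has only countably many nonzero Walsh coefficients.
\end{proof}

\section{An idempotent matrix of measures}

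\begin{Empty}[Noise and its resolvents]
\label{noise}
For $t\geq0$, let $\pi_t$ be the product probability measure on $G$ under
which each coordinate has mean $e^{-t}$. Thus, $\hat\pi_t(B)=e^{-t|B|}$.
Bonami's inequality \cite{BON} states that, on any group $G_I$, convolution
with the corresponding product measure is a contraction from $L_p(m_I)$ to
$L_2(m_I)$, where $p=1+e^{-2t}$.

We put $a_{-1}=0$ and, for $n\in\N$, we define a probability measure $a_n$ by
\[
a_n=\int_0^\infty 4^ne^{-4^nt}\,\pi_t\,dt,
\qquad\text{so that}\qquad
\hat a_n(B)=\frac{4^n}{4^n+|B|}.
\]
For $n,k\in\N$, we let
\[
d_n=a_n-a_{n-1},\qquad s_k=a_k+a_{k-1},\qquad p_{nk}=2^{n-k}\,d_n*s_k .
\]
\end{Empty}

\begin{Proposition}
\label{matrix}
For all $n,k\in\N$, one has
\begin{enumerate}
\item[(A)] $\|p_{nk}\|\leq13\cdot2^{-|n-k|}$;
\item[(B)] $\sum_{j\in\N}p_{nj}*p_{jk}=p_{nk}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
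Let $1$ denote the unit of $M(G)$. Comparing Walsh coefficients, we find that
$(1-a_n)*a_k=4^{k-n}a_n*(1-a_k)$. Therefore,
\begin{equation}
\label{resolvent}
\|(1-a_n)*a_k\|\leq2\cdot4^{k-n}.
\end{equation}

(A) If $n\leq k$, it suffices to note that $\|d_n*s_k\|\leq4$. If $n>k$, we
write $d_n=(1-a_{n-1})-(1-a_n)$. Then \eqref{resolvent} gives
$\|d_n*a_j\|\leq10\cdot4^{j-n}$ for each $j$, whence
$\|d_n*s_k\|\leq13\cdot4^{k-n}$.

(B) Since $s_j*d_j=a_j*a_j-a_{j-1}*a_{j-1}$, we have
$\sum_{j\leq l}p_{nj}*p_{jk}=p_{nk}*a_l*a_l$. By \eqref{resolvent}, this tends
to $p_{nk}$ in norm as $l\to\infty$.
\end{proof}

\begin{Empty}[The projection $P$]
\label{projection}
According to \ref{matrix}, the formula
\[
(P\sigma)_n=\sum_{k\in\N}p_{nk}*\sigma_k
\]
defines a bounded projection on $\ell_1(M(G))$. We exhibit some of its fixed
vectors. Let $H\subset L_1(m)$ be the closed span of the coordinate
functions. By Khintchine's inequality, $H$ is isomorphic to
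$\ell_2(\omega_1)$. On $H$, convolution with $a_n$ is multiplication by
$r_n=4^n/(4^n+1)$. Put $r_{-1}=0$ and $c_n=2^n(r_n-r_{n-1})$. The numbers
$c_n$ are positive and summable, and
\[
\sum_kp_{nk}*(c_kh)=c_n\sum_k(r_k^2-r_{k-1}^2)\,h=c_nh,\qquad h\in H.
\]
Thus, $P$ fixes each vector of the subspace
$\{\la c_nh\ra_{n\in\N}:h\in H\}$ of $\ell_1(L_1(m))$, which is isomorphic to
$\ell_2(\omega_1)$.
\end{Empty}

\begin{Empty}[Eventually uniform measures; families null on average]
\label{average}
We call $\sigma\in M(G)$ \textbf{eventually uniform} if
$\sigma=\sigma_0\otimes m_{\omega_1\setminus\alpha}$ for some
$\alpha<\omega_1$ and $\sigma_0\in M(G_\alpha)$. Equivalently,
$\hat\sigma(B)=0$ for all but countably many $B$.

A family $\la x_C\ra$ in a Banach space, indexed by the finite subsets of
$\omega_1$, is \textbf{null on average} if, for every sufficiently large
$\gamma<\omega_1$,
\[
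\lim_{N\to\infty}2^{-N}\sum_{C\subset[\gamma,\gamma+N)}\|x_C\|=0 .
\]
Suppose that countably many families $\la x^i_C\ra$ are null on average and
that $\sum_i\sup_C\|x_C^i\|<\infty$. Then $\la\sum_ix_C^i\ra$ is null on
average, by dominated convergence and because countable subsets of $\omega_1$
are bounded.
\end{Empty}

\begin{Proposition}
\label{smoothing}
Let $L$ be a band of $M(G)$ whose members are all eventually uniform.
\begin{enumerate}
\item[(A)] For each operator $S\colon L_1(m)\to L$ and each $n$, the family
  $\la a_n*Sw_C\ra$ is null on average.
\item[(B)] For each operator $J\colon L_1(m)\to\ell_1(L)$, the family
  $\la PJw_C\ra$ is null on average.
\end{enumerate}
\end{Proposition}

\begin{proof}
(A) By \ref{Lspaces}(2), we may assume that $S$ is positive. Write
$\sigma=S\ind=\sigma_0\otimes m'$, where $m'=m_{\omega_1\setminus\alpha}$. We
identify measures that are absolutely continuous with respect to $\sigma$
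with their densities. Then $S$ is a positive operator into $L_1(\sigma)$ and
$S\ind=\ind$. Let $\mathbb{E}\colon L_1(\sigma)\to L_1(\sigma_0)$ denote
integration with respect to $m'$. As $L_1(\sigma_0)$ is separable, Lemma
\ref{countable} provides $\gamma_0<\omega_1$ such that $\mathbb{E}Sw_C=0$
unless $C\subset\gamma_0$.

Fix $\gamma\geq\gamma_0$ and $N$, and let $I=[\gamma,\gamma+N)$. For
$z\in G_I$, put
\[
F_z=S\Big(\prod_{\xi\in I}(1+z_\xi w_{\{\xi\}})\Big)
   =\sum_{C\subset I}w_C(z)\,Sw_C .
\]
Then $0\leq F_z\leq2^N$ and $\mathbb{E}F_z=\ind$. Let $t>0$ and
$p=1+e^{-2t}$, and let $T_t$ be the noise operator acting only on the
coordinates in $\omega_1\setminus\alpha$. Bonami's inequality, applied with
the other coordinates fixed, shows that
\[
\mathbb{E}\big((T_tF_z)^2\big)\leq\big(\mathbb{E}(F_z^p)\big)^{2/p}
\leq2^{q(t)N},
\qquad\text{where } q(t)=\frac{2(p-1)}{p}<1 .
\]
We integrate with respect to $\sigma_0$ and average over $z$. By
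orthogonality of the Walsh functions on $G_I$,
\[
\sum_{C\subset I}\|T_tSw_C\|_{L_2(\sigma)}^2\leq\|\sigma\|\,2^{q(t)N}.
\]
The measure $\pi_t*Sw_C$ is obtained from $(T_tSw_C)\,\sigma$ by a further
convolution with a probability measure, which acts on the coordinates below
$\alpha$. Hence, the Cauchy--Schwarz inequality yields
\[
2^{-N}\sum_{C\subset I}\|\pi_t*Sw_C\|
\leq2^{-N}\sum_{C\subset I}\|T_tSw_C\|_{L_1(\sigma)}
\leq\|\sigma\|\,2^{(q(t)-1)N/2}.
\]
It follows that
\[
2^{-N}\sum_{C\subset I}\|a_n*Sw_C\|
\leq\|\sigma\|\int_0^\infty4^ne^{-4^nt}\,2^{(q(t)-1)N/2}\,dt,
\]
and the right side tends to $0$ as $N\to\infty$.

(B) Let $J_k\colon L_1(m)\to L$ be the components of $J$, and let $b_k$ be the
norm of the $k$th component of $|J|\ind$. Then $\sum_kb_k<\infty$ and
$\|J_kw_C\|\leq b_k$ for every $C$. For fixed $n$ and $k$, the family
$\la p_{nk}*J_kw_C\ra$ is null on average, by (A) and the definition of
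$p_{nk}$. It is bounded by $13\cdot2^{-|n-k|}b_k$, which is summable over
$(n,k)$. We conclude by \ref{average}.
\end{proof}

\section{Gauges}

\begin{Empty}[Gauge]
\label{gauge}
For $g\in C(G)$, we put
\[
[g]=\int|g|\,dm+\sup_{n\in\N}\,\sup_{x\in G}\int|g(xy)-g(x)|\,da_n(y).
\]
A \textbf{gauge on $\beta$}, where $\beta<\omega_1$, is a function
$u\colon G\to[0,\infty]$ of the form
\[
u=\sum_{k\in\N}g_k,\qquad\text{with } 0\leq g_k\in C_\beta
\text{ and }\sum_k[g_k]<\infty .
\]
A gauge is a lower semicontinuous Baire function. The following are immediate
from the definition.
\begin{enumerate}
\item[(1)] A gauge is finite $m$-almost everywhere.
\item[(2)] If $u(x)<\infty$, then $\int u(xy)\,da_n(y)<\infty$ for each $n$.
\item[(3)] Finite sums of gauges on $\beta$ are gauges on $\beta$. Given
  countably many gauges $v_i$ on $\beta$, there are $\eps_i>0$ such that
  $\sum_i\eps_iv_i$ is a gauge on $\beta$.
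\end{enumerate}
Given $u$ as above, we choose numbers $1\leq t_k\uparrow\infty$ with
$\sum_kt_k[g_k]<\infty$, and we put $u^\sharp=\sum_kt_kg_k$. As
$\sum_{k\geq l}g_k\leq u^\sharp/t_l$, the series of $u$ converges uniformly
wherever $u^\sharp$ is bounded. Thus:
\begin{enumerate}
\item[(4)] $u^\sharp$ is a gauge on $\beta$, $u\leq u^\sharp$, and the
  restriction of $u$ to each set $\{u^\sharp\leq c\}$, $c<\infty$, is finite
  and continuous.
\end{enumerate}
\end{Empty}

\begin{Lemma}
\label{test}
Let $\calB=\la B_i\ra_{i\in\N}$ be a sequence of pairwise disjoint subsets of
$\beta<\omega_1$, all of the same finite cardinality $b\geq1$. Put
$N_k=2^{k^2}$ and
\[
v_{\calB}=\sum_{k\geq1}\frac1{k^2}
\log\Big(1+N_k^{-1/2}\Big|\sum_{i<N_k}w_{B_i}\Big|\Big).
\]
\begin{enumerate}
\item[(A)] $v_{\calB}$ is a gauge on $\beta$.
\item[(B)] If $v_{\calB}(x)<\infty$, then
  $N_k^{-1}\sum_{i<N_k}w_{B_i}(x)\to0$.
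\end{enumerate}
\end{Lemma}

\begin{proof}
(A) Let $S=N^{-1/2}\sum_{i<N}w_{B_i}$ and $g=\log(1+|S|)$. It suffices to show
that $[g]\leq b+2$, whatever $N$. First, $\int g\,dm\leq\int|S|\,dm\leq1$.
Next, fix $x$ and $t$. Under $\pi_t$, the variables $w_{B_i}(y)$ are
independent. Hence, $S(xy)$ has mean $e^{-bt}S(x)$ and variance at most $1$.
The function $s\mapsto\log(1+|s|)$ is $1$-Lipschitz, and
\[
0\leq\log(1+|s|)-\log(1+e^{-bt}|s|)\leq bt .
\]
Therefore, $\int|g(xy)-g(x)|\,d\pi_t(y)\leq1+bt$. Integrating in $t$, we
obtain the bound $1+b4^{-n}$ for the integral with respect to $a_n$.

(B) If these averages had absolute value at least $\eta>0$ for infinitely many
$k$, the corresponding terms of $v_{\calB}(x)$ would be at least
$k^{-2}\log(\eta N_k^{1/2})$. This quantity tends to $\frac12\log2$, so the
series would diverge.
\end{proof}

\begin{Proposition}[$\mathsf{ZFC}+\mathsf{CH}$]
\label{tower}
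There is a family $\la u_\beta\ra_{\beta<\omega_1}$, where $u_\beta$ is a
gauge on $\beta$ and $u_0=0$, with the following properties.
\begin{enumerate}
\item[(A)] If $\alpha<\beta$, then $u_\alpha$ is bounded by a constant
  multiple of $u_\beta$, and the restriction of $u_\alpha$ to each set
  $\{u_\beta\leq c\}$, $c<\infty$, is continuous.
\item[(B)] If $\sigma\in M(G)$ and each $u_\beta$ is finite $|\sigma|$-almost
  everywhere, then $\sigma$ is eventually uniform.
\end{enumerate}
\end{Proposition}

\begin{proof}
Using the Continuum Hypothesis, we enumerate as
$\la\calB_\xi\ra_{\xi<\omega_1}$ all sequences of pairwise disjoint, nonempty,
finite subsets of $\omega_1$ of equal cardinality. Let $\beta>0$ and suppose
that $u_\alpha$ is defined for $\alpha<\beta$. Consider the gauges
$u_\alpha^\sharp$ for $\alpha<\beta$, and the gauges $v_{\calB_\xi}$ for those
$\xi<\beta$ such that all terms of $\calB_\xi$ are subsets of $\beta$. These
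are countably many gauges on $\beta$. We let $u_\beta$ be a combination of all
of them with strictly positive coefficients, as in \ref{gauge}(3). Conclusion
(A) follows from \ref{gauge}(4).

Let $\sigma$ be as in (B) and suppose that $\hat\sigma(B)\neq0$ for
uncountably many $B$. Replacing $\sigma$ by $-\sigma$ if needed, we find
$\eta>0$ such that $\hat\sigma(B)\geq\eta$ for uncountably many $B$. By the
$\Delta$-system Lemma, there are a finite set $R$ and a sequence
$\calB_\xi=\la B_i\ra_{i\in\N}$ of sets disjoint from $R$, such that
$\hat\sigma(R\cup B_i)\geq\eta$ for all $i$. For $\beta$ large, $u_\beta$
dominates a positive multiple of $v_{\calB_\xi}$. The latter is thus finite
$|\sigma|$-almost everywhere. Lemma \ref{test}(B) and dominated convergence
now give
\[
\eta\leq\int w_R\,\frac1{N_k}\sum_{i<N_k}w_{B_i}\,d\sigma\longrightarrow0,
\]
a contradiction.
\end{proof}

\begin{Remark}
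This is our only use of the Continuum Hypothesis. The $\Delta$-system Lemma
provides uncountably many sets $B_i$, of which we only need infinitely many.
It would therefore suffice to assume the ``stick'' principle: there are
$\aleph_1$ infinite subsets of $\omega_1$ such that each uncountable subset of
$\omega_1$ contains one of them.
\end{Remark}

\section{An algebra of Baire functions and its dual}

Throughout this section, we fix a family $\la u_\beta\ra_{\beta<\omega_1}$ as
in Proposition \ref{tower}. We agree that $e^{-\infty}=0$.

\begin{Empty}[The algebra $A$]
\label{algebra}
A \textbf{generator of level $\beta$} is a function on $G$ of the form
\[
f\,e^{-(u_{\beta_1}+\cdots+u_{\beta_l})},\qquad
\text{with } l\geq1,\quad\max_i\beta_i=\beta,\quad f\in C_\beta .
\]
Repetitions among the $\beta_i$ are allowed. We let $I_\alpha$ be the closed
span, for the supremum norm on $G$, of the generators of level at least
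$\alpha$, and we put $A=I_0$. The product of two generators is a generator
whose level is the larger of their levels. Thus, $A$ is a closed algebra of
bounded Baire functions, it contains $\ind=e^{-u_0}$, and the $I_\alpha$ form
a decreasing family of closed ideals. The generators of level less than
$\alpha$ span a separable space. Hence, $A/I_\alpha$ is separable and $A$ has
density at most $\aleph_1$.

We identify $A$ with $C(K)$, where the compact space $K$ is its spectrum. The
ideal $I_\alpha$ consists of the functions that vanish on a closed set
$K_\alpha\subset K$, and these sets increase with $\alpha$. For $j\geq1$, put
\[
e_{\beta,j}=e^{-u_\beta/j}.
\]
The function $s\mapsto s^{1/j}$ is a uniform limit on $[0,1]$ of polynomials
without constant term. Therefore:
\begin{enumerate}
\item[(1)] $fe_{\beta,j}\in I_\beta$ for every $f\in C_\beta$.
\end{enumerate}
By \ref{tower}(A), each generator of level at least $\beta$ is dominated in
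absolute value by a multiple of some $e_{\beta,j}$. Thus, $K_\beta$ is the
zero set in $K$ of $e_{\beta,1}$, and we obtain:
\begin{enumerate}
\item[(2)] As $j\to\infty$, the functions $e_{\beta,j}$ increase to
  $\ind_{K\setminus K_\beta}$ on $K$, and to $\ind_{\{u_\beta<\infty\}}$ on
  $G$.
\end{enumerate}
\end{Empty}

\begin{Proposition}
\label{invariance}
For all $n\in\N$ and $\alpha<\omega_1$, one has
$a_n*I_\alpha\subset I_\alpha$.
\end{Proposition}

\begin{proof}
Let $fe^{-u}$ be a generator of level $\beta$, written as in \ref{algebra}.
Then $u=\sum_kg_k$ is a gauge on $\beta$. Given $\eps>0$, choose $l$ such that
$\sum_{k\geq l}[g_k]<\eps$. Put $u'=\sum_{k<l}g_k\in C_\beta$ and
$u''=\sum_{k\geq l}g_k$. For all $x,y\in G$,
\[
|e^{-u''(xy)}-e^{-u''(x)}|\leq\sum_{k\geq l}|g_k(xy)-g_k(x)| .
\]
Indeed, this holds for the partial sums, and passes to the limit even where
$u''$ is infinite. Since $\|fe^{-u'}\|_\infty\leq\|f\|_\infty$, we infer that
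\[
\big\|a_n*(fe^{-u})-\big(a_n*(fe^{-u'})\big)\,e^{-u''}\big\|_\infty
\leq\eps\|f\|_\infty .
\]
The second function equals $f'e^{-u}$, where
$f'=e^{u'}\big(a_n*(fe^{-u'})\big)\in C_\beta$. Thus, $a_n*(fe^{-u})$ is a
uniform limit of generators of level $\beta$.
\end{proof}

\begin{Empty}[The bands $D$ and $L$]
\label{bands}
We define
\begin{align*}
D&=\textstyle\bigcup_{\alpha<\omega_1}I_\alpha^\perp
  =\bigcup_{\alpha<\omega_1}M(K_\alpha),\\
L&=\{\sigma\in M(G):|\sigma|(\{u_\beta=\infty\})=0
   \text{ for every }\beta<\omega_1\}.
\end{align*}
As countable subsets of $\omega_1$ are bounded, $D$ is a band of $A^*=M(K)$.
Clearly, $L$ is a band of $M(G)$. It contains $L_1(m)$ by \ref{gauge}(1), it
is stable under convolution with each $a_n$ by \ref{gauge}(2), and its members
are eventually uniform by \ref{tower}(B). Each $\sigma\in L$ acts on $A$ by
integration over $G$.
\end{Empty}

\begin{Proposition}
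\label{dual}
With these notations:
\begin{enumerate}
\item[(A)] The natural map $L\to A^*$ is an isometry, and $A^*=D\oplus_1L$.
\item[(B)] The adjoint of the operator $f\mapsto a_n*f$ on $A$ leaves $D$ and
  $L$ invariant, and acts on $L$ as convolution with $a_n$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(A) Let $\sigma\in L$ and $f\in C(G)$, say $f\in C_\beta$. The functions
$fe_{\beta,j}$ belong to $A$, are bounded by $\|f\|_\infty$, and converge to
$f$ almost everywhere with respect to $|\sigma|$. This proves the first
assertion.

Let $E$ be the band of those $\nu\in M(K)$ such that $|\nu|(K_\beta)=0$ for
all $\beta$. For any $\nu\in M(K)$, the increasing function
$\beta\mapsto|\nu|(K_\beta)$ is eventually constant on $\omega_1$. Therefore,
$M(K)=D\oplus_1E$. It remains to show that the image of $L$ is $E$, and it
suffices to consider positive elements. If $0\leq\sigma\in L$, then
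$\int(1-e_{\beta,j})\,d\sigma\to0$ for each $\beta$. By \ref{algebra}(2), the
image of $\sigma$ belongs to $E$.

Conversely, let $0\leq\nu\in E$. Extend $\nu$ to a positive functional
$\Lambda$ on the space of all bounded functions on $G$, and let
$\sigma\in M(G)$ represent the restriction of $\Lambda$ to $C(G)$. Fix $\beta$
and consider the open sets $U_j=\{u_\beta>j\}\subset G$. We have
$\sigma(U_j)\leq\Lambda(\ind_{U_j})$, because $U_j$ is open. We also have
$(1-e^{-1})\ind_{U_j}\leq1-e_{\beta,j}$. Thus, by \ref{algebra}(2),
\[
\sigma(U_j)\leq\Lambda(\ind_{U_j})
\leq\frac{\nu(1-e_{\beta,j})}{1-e^{-1}}\longrightarrow0 .
\]
As $\beta$ is arbitrary, $\sigma\in L$. Now let $h$ be a generator and take
$\beta$ larger than its level. By \ref{tower}(A), the restriction of $h$ to
the compact set $G\setminus U_j$ is continuous. Extend it to a function
$h_j\in C(G)$ with $\|h_j\|_\infty\leq\|h\|_\infty$. Since
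$\Lambda(h_j)=\int h_j\,d\sigma$,
\[
\Big|\nu(h)-\int h\,d\sigma\Big|
\leq2\|h\|_\infty\big(\Lambda(\ind_{U_j})+\sigma(U_j)\big)\longrightarrow0 .
\]
Hence, $\nu$ is the image of $\sigma$.

(B) The invariance of $D$ follows from Proposition \ref{invariance}. For
$\sigma\in L$ and $f\in A$, Fubini's Theorem gives
$\int a_n*f\,d\sigma=\int f\,d(a_n*\sigma)$, and we know that
$a_n*\sigma\in L$.
\end{proof}

\section{A dual space that is not isomorphic to an $L$-space}

\begin{Theorem}[$\mathsf{ZFC}+\mathsf{CH}$]
\label{main}
There is a Banach space $X$ with the following properties.
\begin{enumerate}
\item[(A)] $X$ has density $\aleph_1$ and is complemented in a $C(K)$-space.
  In particular, it is an $\calL_\infty$-space.
\item[(B)] $\ell_2(\omega_1)$ embeds in $X^*$.
\item[(C)] $L_1(m)$ does not embed in $X^*$.
\item[(D)] $X^*$ is isomorphic to no $L$-space, and to no Banach lattice.
\end{enumerate}
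\end{Theorem}

\begin{proof}
Let $A$ be the algebra of \ref{algebra}. By Propositions \ref{matrix} and
\ref{invariance}, the formula
\[
(Qf)_k=\sum_{n\in\N}p_{nk}*f_n
\]
defines a bounded projection $Q$ on $c_0(A)$. We let $X$ be its range. Then
$X^*$ is isomorphic to the range $Y$ of $Q^*$. By Proposition \ref{dual},
\[
c_0(A)^*=\ell_1(D)\oplus_1\ell_1(L),
\]
both summands are invariant under $Q^*$, and $Q^*$ coincides on $\ell_1(L)$
with the projection $P$ of \ref{projection}.

(B) As $L_1(m)\subset L$, the copy of $\ell_2(\omega_1)$ found in
\ref{projection} is contained in $Y$.

(A) The space $c_0(A)$ is a hyperplane in the space of continuous functions on
the one-point compactification of $\N\times K$. Its density is at most
$\aleph_1$. By (B) and reflexivity, $\ell_2(\omega_1)$ is isomorphic to a
quotient of $X$, so $X$ is not separable.

(C) Let $J\colon L_1(m)\to Y$ be an operator. Write $J=J'+J''$, where $J'$
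takes its values in $\ell_1(D)$ and $J''$ in $\ell_1(L)$. The vector
$|J'|\ind$ belongs to $\ell_1(I_\alpha^\perp)$ for some $\alpha<\omega_1$. By
\ref{Lspaces}(2), this band contains the range of $J'$. It is the dual of the
separable space $c_0(A/I_\alpha)$, so Lemma \ref{countable} shows that
$J'w_C=0$ for all but countably many $C$. In particular, $\la J'w_C\ra$ is
null on average.

Next, $Q^*J=J$ implies that $J''=PJ''$. Thus, $\la J''w_C\ra$ is null on
average, by \ref{bands} and Proposition \ref{smoothing}(B). It follows that
$\inf_C\|Jw_C\|=0$. Since each $w_C$ has norm $1$ in $L_1(m)$, the operator
$J$ is not an embedding.

(D) Suppose that $X^*$ is isomorphic to an $L$-space $E$. By (B) and
\ref{Lspaces}(1), some band $L_1(\nu)$ of $E$, with $\nu$ finite, is
nonseparable. By \ref{Lspaces}(3), it contains a copy of $L_1(m)$, which
contradicts (C). Finally, a Banach lattice that is isomorphic to a
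complemented subspace of an $L$-space is itself isomorphic to an $L$-space,
see \cite{AW} and \cite{HMST}.
\end{proof}

\section{Complemented copies of spaces of measures}

No additional axiom is used in this section. We start with a nonseparable
form of a theorem of Enflo and Starbird \cite{ES}. The proof follows Kalton's
approach \cite{KAL}, which looks for atoms in a representing kernel. Gleason's
Theorem takes the place of a measurable selection.

\begin{Lemma}
\label{atom}
Let $\mu$ be a probability measure, $E$ an $L$-space, and
$J\colon L_1(\mu)\to E$ an embedding. There are a set $B$ of positive measure
and an operator $R\colon E\to L_1(B)$ such that $RJf=f$ for every
$f\in L_1(B)$.
\end{Lemma}

\begin{proof}
Projecting on the band generated by $|J|\ind$, we may assume that
$E=L_1(\nu)$, with $\nu$ finite, and that $|J|\ind=\ind$. We realize $\mu$ and
$\nu$ as Radon measures on the Stone spaces $Z$ and $\Omega$ of their measure
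algebras. Thus, $L_\infty(\mu)=C(Z)$, $L_\infty(\nu)=C(\Omega)$, the space
$\Omega$ is extremally disconnected, and each closed subset of $\Omega$ of
positive measure contains a clopen set of positive measure. There are weak$^*$
continuous families of positive measures $k^\pm_\omega$ on $Z$ such that
\[
(J^\pm f)(\omega)=\int f\,dk^\pm_\omega,\qquad f\in C(Z).
\]
Each $k_\omega=k^+_\omega+k^-_\omega$ is a probability measure. We let $\calP$
range over the finite clopen partitions of $Z$, directed by refinement, and
$\calP(z)$ denotes the member of $\calP$ that contains $z$. The continuous
functions $(\omega,z)\mapsto k^\pm_\omega(\calP(z))$ decrease to
$k_\omega^\pm(\{z\})$, which is therefore upper semicontinuous.

\textbf{Step 1: we find a continuous family of atoms.} Let $\delta>0$ be such
that $\|Jf\|\geq\delta\|f\|$ for all $f$. Averaging
$\|\sum_{U\in\calP}\pm J\ind_U\|$ over all choices of signs, we obtain
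\[
\delta\leq\int\Big(\sum_{U\in\calP}|J\ind_U|^2\Big)^{1/2}d\nu
\leq\int\Big(\max_{U\in\calP}k_\omega(U)\Big)^{1/2}d\nu(\omega).
\]
Hence, there is $c>0$ such that all closed sets
$\{\omega:\max_{U\in\calP}k_\omega(U)\geq2c\}$ have measure at least
$\delta/2$. They are directed downwards, so their intersection has measure at
least $\delta/2$ as well. For $\omega$ in this intersection, compactness of
$Z$ shows that $k_\omega$ has an atom of mass at least $2c$. Replacing $J$ by
$-J$ if needed, we infer that the closed set
\[
\Gamma=\{(\omega,z):k_\omega^+(\{z\})\geq c\}
\]
projects on a subset of $\Omega$ of positive measure. This projection contains
a nonempty clopen set $\Omega_0$. Gleason's Theorem \cite{GLE} states that a
continuous map from a compact space onto an extremally disconnected compact
space has a continuous section. Thus, there is a continuous map
$\varphi\colon\Omega_0\to Z$ whose graph is contained in $\Gamma$.

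We claim that $k^-_\omega(\{\varphi(\omega)\})=0$ for almost every
$\omega\in\Omega_0$. Otherwise, this quantity would be at least some
$c'\in(0,c]$ on a nonempty clopen set $\Omega_1\subset\Omega_0$. Then
$f\mapsto c'\ind_{\Omega_1}(f\circ\varphi)$ would be a nonzero positive
operator below both $J^+$ and $J^-$, which is impossible.

\textbf{Step 2: we make the remaining part of $J$ small.} Put
$a(\omega)=k_\omega(\{\varphi(\omega)\})\geq c$, and define a positive
operator $T\colon L_1(\mu)\to L_1(\Omega_0)$ by
$Tf=|J|f-a\,(f\circ\varphi)$. By the claim above,
\begin{equation}
\label{error}
|Jf-a\,(f\circ\varphi)|\leq T|f|\qquad\text{on }\Omega_0 .
\end{equation}
As $c\,(f\circ\varphi)\leq J^+f$ on $\Omega_0$ for $f\geq0$, the image of
$\nu|_{\Omega_0}$ under $\varphi$ is bounded by a multiple of $\mu$. For
$g\in L_1(\nu)$, we let $Vg\in L_1(\mu)$ be the density of the image of
$g\nu|_{\Omega_0}$ under $\varphi$. Then $V$ is a positive contraction and
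$V(a\,(f\circ\varphi))=bf$, where $b=Va$ is bounded, nonnegative and nonzero.
Fix $\eta>0$ with $\mu(\{b\geq\eta\})>0$. The nonnegative functions
$h_\calP=\sum_{U\in\calP}\ind_U\,(VT)^*\ind_U$ satisfy
\[
\int h_\calP\,d\mu=\sum_{U\in\calP}\int_UVT\ind_U\,d\mu
=\int_{\Omega_0}\big(k_\omega(\calP(\varphi(\omega)))-a(\omega)\big)\,
 d\nu(\omega)\longrightarrow0 .
\]
Here we used monotone convergence for a decreasing net of continuous functions
and a Radon measure. Consequently, there are a clopen set $U$ and a set
$B\subset U\cap\{b\geq\eta\}$ of positive measure such that
$(VT)^*\ind_U\leq\eta/2$ on $B$. For $f\in L_1(B)$, inequality \eqref{error}
gives
\[
\|\ind_BVJf-bf\|\leq\int_UVT|f|\,d\mu\leq\frac\eta2\|f\| .
\]
Multiplication by $b$ has an inverse on $L_1(B)$ of norm at most $1/\eta$.
Thus, $\ind_BVJ$ is invertible on $L_1(B)$. We obtain $R$ by composing
$\ind_BV$ with its inverse.
\end{proof}

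\begin{Empty}[The spaces $W_\kappa$]
\label{W}
For an infinite cardinal $\kappa$, put
$W_\kappa=\ell_1(2^\kappa,L_1(m_\kappa))$. We collect some classical facts.
\begin{enumerate}
\item[(1)] As $W_\kappa$ is isometric to $\ell_1(W_\kappa)$, Pe\l czy\'nski's
  decomposition method applies: a complemented subspace of $W_\kappa$ that
  contains a complemented copy of $W_\kappa$ is isomorphic to $W_\kappa$.
\item[(2)] Let $K$ be compact. The space $M(K)$ is the $\ell_1$-sum of the
  spaces $L_1(\nu)$, where $\nu$ ranges over a maximal family of mutually
  singular Radon probability measures. If $M(K)$ has cardinality at most
  $2^\kappa$ and each $L_1(\nu)$ has density at most $\kappa$, then $M(K)$ is
  isometric to a complemented subspace of $W_\kappa$, by \ref{Lspaces}(3).
  Both conditions hold if $K$ has weight at most $\kappa$.
\item[(3)] The measures $\delta_x\otimes m_\kappa$ on
  $G_\kappa\times G_\kappa$ generate a band isometric to $W_\kappa$. By (1)
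  and (2), $M(G_\kappa)$ is isomorphic to $W_\kappa$.
\item[(4)] If $X$ is an $\calL_\infty$-space, then $X^*$ is isomorphic to a
  complemented subspace of $M(B_{X^*})$, where the ball $B_{X^*}$ has its
  weak$^*$ topology. Indeed, $X^{**}$ is injective \cite{LR}, so the inclusion
  $X\to X^{**}$ extends to $C(B_{X^*})$. The adjoint of the extension,
  restricted to $X^*$, is a right inverse of the restriction map
  $M(B_{X^*})\to X^*$.
\item[(5)] If $\ell_1(\kappa)$ embeds in a Banach space $X$, then
  $M(G_\kappa)$ embeds in $X^*$, \cite{PEL}. Indeed, a quotient map
  $\ell_1(\kappa)\to C(G_\kappa)$ extends to an operator from $X$ to the
  injective space $C(G_\kappa)^{**}$, whose adjoint is bounded below on
  $M(G_\kappa)$.
\end{enumerate}
\end{Empty}

\begin{Proposition}
\label{complemented}
Let $\kappa$ be an infinite cardinal with $2^\kappa>\aleph_1$, let $E$ be an
$L$-space, and let $J\colon W_\kappa\to E$ be an embedding. The range of $J$
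contains a copy of $W_\kappa$ that is complemented in $E$.
\end{Proposition}

\begin{proof}
Put $\lambda=2^\kappa$. Let $J_i$, $i<\lambda$, be the restrictions of $J$ to
the summands of $W_\kappa$, and let $\nu_i=|J_i|\ind$. Fix $\delta>0$ such that
$\|Jf\|\geq\delta\|f\|$ for all $f$.

\textbf{Step 1: few summands come close to a small band.} Let
$F\subset\lambda$ and let $\Pi$ be the projection on the band generated by
$\{\nu_j:j\in F\}$. We claim that $(1-\Pi)J_i$ is an embedding for all but at
most $\max\{|F|,\aleph_0\}$ indices $i$. For each exceptional $i$, there is a
unit vector $f_i$ such that $\|(1-\Pi)J_if_i\|<\delta/2$. Thus,
$\|J_if_i-g_i\|<\delta/2$ for some $g_i$ whose modulus is bounded by a finite
sum of elements $\nu_j$, $j\in F$, with repetitions allowed. If the claim
failed, infinitely many $g_i$ would lie in one order interval, which is weakly
compact. There would then be finitely many scalars $t_i$ with $\sum|t_i|=1$
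and $\|\sum t_ig_i\|<\delta/2$. This gives $\|\sum t_iJ_if_i\|<\delta$, a
contradiction.

\textbf{Step 2: we pass to disjoint bands.} By Step 1, we can choose
recursively distinct indices $i(\xi)$, $\xi<\lambda$, such that
$(1-\Pi_\xi)J_{i(\xi)}$ is an embedding. Here, $\Pi_\xi$ projects on the band
generated by $\{\nu_{i(\zeta)}:\zeta<\xi\}$. Let $\Theta_\xi$ project on the
band generated by $(1-\Pi_\xi)\nu_{i(\xi)}$. These bands are pairwise
disjoint, and $\Theta_\xi J_{i(\xi)}=(1-\Pi_\xi)J_{i(\xi)}$. For each $\zeta$,
the set
\[
\Phi(\zeta)=\{\xi\neq\zeta:\Theta_\xi\nu_{i(\zeta)}\neq0\}
\]
is countable. Since $\lambda>\aleph_1$, Hajnal's Free Set Theorem \cite{HAJ}
provides $\Xi\subset\lambda$ of cardinality $\lambda$ such that
$\Xi\cap\Phi(\zeta)=\emptyset$ for all $\zeta\in\Xi$. Thus,
$\Theta_\xi J_{i(\zeta)}=0$ for distinct $\xi,\zeta\in\Xi$.

\textbf{Step 3: we assemble a left inverse.} Lemma \ref{atom}, applied to
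$\Theta_\xi J_{i(\xi)}$, yields a set $B_\xi$ and an operator $R_\xi$. As
$\lambda$ has uncountable cofinality, we may shrink $\Xi$, keeping its
cardinality, so that $\sup_{\xi\in\Xi}\|R_\xi\|<\infty$. Let $W$ be the
$\ell_1$-sum of the spaces $L_1(B_\xi)$, $\xi\in\Xi$, each viewed in the
summand of $W_\kappa$ of index $i(\xi)$. It is isometric to $W_\kappa$, by
\ref{Lspaces}(3). Since $\sum_\xi\|\Theta_\xi g\|\leq\|g\|$ for $g\in E$, the
formula $Rg=\la R_\xi\Theta_\xi g\ra_{\xi\in\Xi}$ defines an operator
$E\to W$. By construction, $RJ$ is the identity on $W$. Hence, $JR$ projects
$E$ on $J(W)$.
\end{proof}

\begin{Theorem}
\label{large}
Let $X$ be an $\calL_\infty$-space and $\kappa$ an infinite cardinal. Assume
that
\begin{enumerate}
\item[(1)] $2^\kappa>\aleph_1$, as is the case when $\kappa$ is uncountable;
\item[(2)] $\ell_1(\kappa)$ embeds in $X$.
\end{enumerate}
Then
\begin{enumerate}
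\item[(A)] $X^*$ contains a complemented copy of $M(G_\kappa)$;
\item[(B)] if $X$ has density $\kappa$, then $X^*$ is isomorphic to
  $M(G_\kappa)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(A) By \ref{W}(3) and (5), $W_\kappa$ embeds in $X^*$. By \ref{W}(4), $X^*$
embeds in an $L$-space. Proposition \ref{complemented} gives a copy of
$W_\kappa$ in $X^*$ that is complemented in this $L$-space, hence also in
$X^*$.

(B) The ball $B_{X^*}$ has weight $\kappa$. By \ref{W}(2) and (4), $X^*$ is
isomorphic to a complemented subspace of $W_\kappa$. We conclude by (A) and
\ref{W}(1).
\end{proof}

\section{Density $\aleph_1$ under Martin's Axiom}

\begin{Empty}
\label{quoted}
We rely on the following two theorems.
\begin{enumerate}
\item[(1)] (Fremlin \cite{FRE}.) Assume Martin's Axiom and
  $\mathfrak{c}>\aleph_1$. A compact space that carries a Radon probability
  measure with nonseparable $L_1$-space maps continuously onto
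  $[0,1]^{\omega_1}$.
\item[(2)] (Talagrand \cite{TAL}.) If $X$ is a Banach space and $B_{X^*}$,
  with its weak$^*$ topology, maps continuously onto $[0,1]^{\omega_1}$, then
  $\ell_1(\omega_1)$ embeds in $X$.
\end{enumerate}
\end{Empty}

\begin{Theorem}[$\mathsf{ZFC}+\mathsf{MA}+\neg\mathsf{CH}$]
\label{MA}
Let $X$ be an $\calL_\infty$-space of density at most $\aleph_1$.
\begin{enumerate}
\item[(A)] If $X$ contains $\ell_1(\omega_1)$, then $X^*$ is isomorphic to
  $M(G_{\omega_1})$.
\item[(B)] If $X$ contains $\ell_1$ but not $\ell_1(\omega_1)$, then $X^*$ is
  isomorphic to $M(G_\omega)$.
\item[(C)] If $X$ does not contain $\ell_1$, then $X^*$ is isomorphic to some
  $\ell_1(\Gamma)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(A) This is a case of Theorem \ref{large}(B).

Suppose from now on that $X$ does not contain $\ell_1(\omega_1)$. By
\ref{quoted}, each Radon probability measure on $B_{X^*}$ has a separable
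$L_1$-space. Our axioms imply that $2^{\aleph_1}=\mathfrak{c}$, so
$M(B_{X^*})$ has cardinality $\mathfrak{c}$. By \ref{W}(2) and (4), we may
regard $X^*$ as a complemented subspace of $W_\omega$.

(B) As $\mathfrak{c}>\aleph_1$, Theorem \ref{large}(A) applies with
$\kappa=\omega$. We conclude by \ref{W}(1) and (3).

(C) This case is classical. Each separable subspace of $X$ is contained in a
separable $\calL_\infty$-subspace $X_0$. As $X_0$ does not contain $\ell_1$,
its dual does not contain $L_1[0,1]$, by the theorem of Pe\l czy\'nski and
Hagler \cite{PEL,HAG}. Statement (A) of the Foreword shows that $X_0^*$ is
separable. Therefore, $X^*$ has the Radon--Nikod\'ym property \cite{DU}. By
the theorem of Lewis and Stegall \cite{LS}, each operator from $L_1[0,1]$ to
such a space factors through $\ell_1$, with a product of norms at most twice
its own norm. Applying this to each summand of $W_\omega$, we see that the
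projection $W_\omega\to X^*$ factors through $\ell_1(\mathfrak{c})$. Thus,
$X^*$ is isomorphic to a complemented subspace of $\ell_1(\mathfrak{c})$. By
K\"othe's Theorem \cite{KOT}, it is isomorphic to some $\ell_1(\Gamma)$.
\end{proof}

\begin{Corollary}
If $\mathsf{ZFC}$ is consistent, then it neither proves nor refutes that the
dual of every $\calL_\infty$-space of density $\aleph_1$ is isomorphic to an
$L$-space.
\end{Corollary}

\begin{proof}
Both $\mathsf{CH}$ and $\mathsf{MA}+\neg\mathsf{CH}$ are consistent relative
to $\mathsf{ZFC}$. The statement fails under the former, by Theorem
\ref{main}, and holds under the latter, by Theorem \ref{MA}.
\end{proof}

\end{document}
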